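\documentclass[onecolumn,journal,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Rg}{\mathbf{R}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\RM}{\mathscr{R}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\LTA}{\mathrm{LTA}(m,2)}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Full Permutation Group of Polar Codes\\ and of Decreasing Monomial Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bardet, Dragoi, Otmani and Tillich showed that polar codes are decreasing monomial codes and that every such code is invariant under the lower triangular affine group. They left the whole permutation group as an open question. Its affine part has since been found, but the group itself was known only for special families. We determine it for every decreasing monomial code. It is generated by the substitutions that add a monomial to one variable and preserve the code, and we give its elements and its order explicitly. We then consider polar codes of length $2^m$ for a fixed symmetric channel and a rate below capacity. The logarithm of the order of their group lies, up to constants, between $m^{\max(2,d)}$ and $m^{d+1}$, where the integer $d$ depends on the channel and tends to infinity with the noise. For each $d\ge2$ both exponents occur. In particular, long polar codes for noisy channels have far more symmetries than the affine group can provide.
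\end{abstract}

\begin{IEEEkeywords}
Polar codes, decreasing monomial codes, permutation group, non-affine automorphisms, lower triangular affine group.
\end{IEEEkeywords}

\section{Introduction}

{\bf Polar codes and their symmetries.}
The polar codes of Ar{\i}kan \cite{A09} are spanned, like Reed-Muller codes, by evaluations of monomials in $m$ binary variables. Bardet, Dragoi, Otmani and Tillich \cite{BDOT16} found a partial order on monomials under which the generating set of any polar code is closed downwards (see also \cite{S16}). They called the codes with this property \emph{decreasing monomial codes}. They proved \cite[Theorem 2]{BDOT16} that the permutation group of such a code contains the lower triangular affine group $\LTA$, of order $2^{m(m+1)/2}$, and they asked for the whole group. This paper answers their question.

{\bf Affine and non-affine permutations.}
Geiselhart \emph{et al.} \cite{G21} enlarged $\LTA$ to a block lower triangular affine group. Li \emph{et al.} \cite{L21} proved that this group contains all the \emph{affine} symmetries, and Ivanov and Urbanke \cite{IU22} showed that for long polar codes it is not much larger than $\LTA$. Non-affine symmetries were observed by Pillet, Bioglio and Land \cite{PBL21}. The closest work to ours is that of Ma and Yan \cite{MY24}. They reduce the problem to codes that contain $x_0x_{m-1}$, treat Reed-Muller codes with one added monomial, and exhibit non-affine symmetries of the form $x_i\mapsto x_i+P$ for some codes. To our knowledge the general case has remained open.

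{\bf The permutation group of decreasing monomial codes.}
Call \emph{gate} a substitution $x_i\mapsto x_i+g$, where $g$ is a monomial not involving $x_i$. Whether a gate preserves a monomial code can be read from the generating set. Theorem~\ref{th:main} shows that for a decreasing monomial code these gates generate the whole permutation group, and it lists the elements of the group. Two consequences are
\begin{itemize}
\item a product formula for the order of the group;
\item the fact that the group is affine exactly when it does not contain the gate $x_{m-1}\mapsto x_{m-1}+x_0x_1$.
\end{itemize}
The statement is reminiscent of Demazure's description of the automorphisms of toric varieties \cite{D70}, but the proof is elementary. By counting codewords of one well-chosen weight we show that every symmetry respects the blocks of \cite{G21}. Shortening the code then reveals Reed-Muller codes inside the last block, and this allows an induction.

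{\bf The permutation group of polar codes.}
We next ask whether non-affine symmetries are an accident of short or specially built codes. They are not. For an erasure channel with erasure probability at least $0.382$, or a binary symmetric channel with crossover probability in $[0.107,1/2)$, all long polar codes of a given rate below capacity have them. Theorem~\ref{th:polar} shows that the logarithm of the order of the group grows like a power of $m$. For every symmetric channel it confines the exponent to two consecutive integers, and these grow without bound as the channel gets noisier. The subgroups previously known for these codes have order $2^{\Theta(m^2)}$. Proposition~\ref{pr:sharp} shows that in general the two integers cannot be replaced by one.

\section{Monomial Codes, Gates and Polar Codes}

{\bf Decreasing monomial codes.}
Let $\Rg_m=\F[x_0,\dots,x_{m-1}]/(x_0^2-x_0,\dots,x_{m-1}^2-x_{m-1})$, and let $\M_m$ be its set of monomials. Products of monomials are taken in $\Rg_m$, and $\M_0=\{1\}$. We identify a polynomial with its evaluation vector, a word of length $2^m$ indexed by $\F^m$. For $I\subseteq\M_m$, the code $\CC(I)$ is the span of $I$. The Reed-Muller code $\RM(r,m)$ is spanned by the monomials of degree at most $r$, and $\RM(-1,m)=\{0\}$.

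We write $f\preceq g$ if $f$ is obtained from $g$ by a sequence of the following moves: deleting a variable, or replacing a variable by an absent variable of smaller index. This is the order of \cite{BDOT16}. A set of monomials is \emph{decreasing} if it is closed under both moves, and \emph{weakly decreasing} if it is closed under the first.

\medskip
{\bf Permutations and gates.}
For a code $\CC\subseteq\Rg_m$, let $\Perm(\CC)$ be the group of permutations $\pi$ of $\F^m$ such that $c\circ\pi\in\CC$ for all $c\in\CC$. The group $\LTA$ consists of the maps $x\mapsto Ax+b$ with $A$ lower unitriangular. We use two known facts.
\begin{itemize}
\item If $I$ is decreasing, then $\LTA\subseteq\Perm(\CC(I))$ \cite[Theorem 2]{BDOT16}.
\item If $1\le r\le m-2$, then $\Perm(\RM(r,m))$ is the affine group of $\F^m$ \cite[Ch.~13, Theorem 24]{MS77}.
\end{itemize}
Let $e_0,\dots,e_{m-1}$ be the standard basis of $\F^m$. If $P\in\Rg_m$ does not involve $x_i$, then $T_{i,P}:x\mapsto x+P(x)e_i$ is a permutation, and $T_{i,P}T_{i,Q}=T_{i,P+Q}$. When $g$ is a monomial, $T_{i,g}$ is a \emph{gate} with \emph{target} $x_i$. It fixes the monomials not involving $x_i$ and sends $x_ih$ to $x_ih+gh$. Hence
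\begin{equation}\label{eq:gate}
T_{i,g}\in\Perm(\CC(I))\iff gh\in I\text{ whenever }x_ih\in I\text{ and }x_i\nmid h .
\end{equation}

\medskip
{\bf Polar codes.}
Logarithms are in base $2$. Let $W$ be a binary-input memoryless symmetric channel with Bhattacharyya parameter $Z(W)\in(0,1)$, and put $\ell(W)=-\log Z(W)$. Ar{\i}kan's transforms $W^+$ and $W^-$ satisfy \cite{A09,K09}
\begin{equation}\label{eq:Z}
Z(W^+)=Z(W)^2,\qquad Z(W)\sqrt{2-Z(W)^2}\le Z(W^-)\le 2Z(W)-Z(W)^2 .
\end{equation}
The transforms of an erasure channel are erasure channels and attain the upper bound. A binary symmetric channel attains the lower bound.

For a word $u$ in the signs $+$ and $-$, the channel $W^u$ is obtained by applying the transforms from left to right. Let $p(u)$ be the number of plus signs in $u$ and $|u|$ its length. By \eqref{eq:Z} we have $\ell(W^+)=2\ell(W)$ and $\ell(W)-1\le\ell(W^-)\le\ell(W)$, so by induction
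\begin{equation}\label{eq:ell}
2^{p(u)}\big(\ell(W)-(|u|-p(u))\big)\le\ell(W^u)\le2^{p(u)}\ell(W).
\end{equation}
The word of $f\in\M_m$ is $u_{m-1}\cdots u_0$, where $u_i=-$ if $x_i\mid f$ and $u_i=+$ otherwise. We write $W^f$ for the corresponding channel. By \cite[Section III]{BDOT16}, $f\preceq g$ implies $\ell(W^f)\ge\ell(W^g)$.

A \emph{polar code} for $W$ is a code $\CC(I)$ where $I$ consists of the monomials with the largest values of $\ell(W^f)$. Ties are broken so that $I$ is decreasing. Such a set has a \emph{threshold} $\Lambda$, meaning that $\ell(W^f)\ge\Lambda$ for $f\in I$ and $\ell(W^f)\le\Lambda$ for $f\notin I$.

Ar{\i}kan and Telatar \cite{AT09} proved that the proportion of $f\in\M_m$ with $\ell(W^f)\ge2^{\beta m}$ tends to the capacity of $W$ if $\beta<1/2$, and to $0$ if $\beta>1/2$. So if the rates of a sequence of polar codes converge to a limit strictly between $0$ and the capacity, then for large $m$
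\begin{equation}\label{eq:AT}
2^{2m/5}\le\Lambda\le2^{3m/5}.
\end{equation}

\section{The Permutation Group of Decreasing Monomial Codes}

The induction requires us to treat several codes at once. In this section $\Fc$ is a nonempty family of decreasing subsets of $\M_m$, and
\[
G=G(\Fc)=\bigcap_{I\in\Fc}\Perm(\CC(I)).
\]
The case of a single code is $\Fc=\{I\}$.

\begin{definition}
For $0\le i<m$, let $E_i$ be the set of $g\in\M_i$ such that $T_{i,g}\in G$.
\end{definition}

These sets are computed directly from \eqref{eq:gate}. They have the following properties.

\begin{lemma}\label{lem:E}
Each $E_i$ is decreasing, and $E_0\subseteq E_1\subseteq\dots\subseteq E_{m-1}$.
\end{lemma}
\begin{IEEEproof}
Let $g\in E_i$ and $I\in\Fc$, and let $x_ih\in I$ with $x_i\nmid h$. Let $g'$ be obtained from $g$ by one move. If the move is a deletion, then $g'h$ divides $gh\in I$. Suppose that it replaces $x_l$ by $x_{l'}$ with $l'<l$. If $x_l\nmid h$ or $x_{l'}\mid h$, then $g'h\preceq gh$. Otherwise put $h'=x_{l'}h/x_l$. Then $x_ih'\in I$, so $g'h=gh'\in I$. Thus $g'\in E_i$.

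Now let $x_{i+1}h\in I$ with $x_{i+1}\nmid h$. If $x_i\nmid h$, then $x_ih\in I$ and so $gh\in I$. If $h=x_ih'$ with $x_i\nmid h'$, then $x_ix_{i+1}h'\in I$ gives $x_{i+1}gh'\in I$, and $gh=x_igh'\preceq x_{i+1}gh'$. Thus $g\in E_{i+1}$.
\end{IEEEproof}

\begin{definition}
A \emph{block} is a maximal interval $\{k,\dots,k+s-1\}$ of indices such that every permutation of $x_k,\dots,x_{k+s-1}$ preserves every $I\in\Fc$. The block is \emph{free} if $s\ge3$ and $x_kx_{k+1}\in E_{k+2}$, and \emph{affine} otherwise. The \emph{depth} $a$ of an affine block is $0$ if $s=1$. If $s\ge2$, it is the number of indices $l<k$ with $x_lx_k\in E_{k+1}$.
\end{definition}

The blocks partition $\{0,\dots,m-1\}$, and for a single code they are those of \cite{G21}. By Lemma~\ref{lem:E}, the indices counted by the depth are $0,\dots,a-1$. We can now describe the group.

\begin{theorem}\label{th:main}
A map $\pi:\F^m\to\F^m$ belongs to $G$ if and only if the following holds for every block $\{k,\dots,k+s-1\}$. Write $\xi=(x_0,\dots,x_{k-1})$ and $y=(x_k,\dots,x_{k+s-1})$. Then the coordinates of $\pi(x)$ in the block are given by $\sigma_\xi(y)$, where
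\begin{enumerate}
\item for a free block, $(\sigma_\xi)_{\xi\in\F^k}$ is an arbitrary family of permutations of $\F^s$;
\item for an affine block of depth $a$,
\[
\sigma_\xi(y)=A(x_0,\dots,x_{a-1})\,y+b(\xi),
\]
with an arbitrary function $A:\F^a\to\GL(s,2)$ and an arbitrary vector $b\in\CC(E_k)^s$.
\end{enumerate}
Moreover, $G$ is generated by the gates $T_{i,g}$ with $g\in E_i$ and their conjugates under permutations of the variables inside the blocks.
\end{theorem}

We first prove the part of the theorem which says that no block depends on a later one.

\begin{proposition}\label{pr:fibres}
Let $k$ be the first index of a block and let $\pi\in G$. Two points of $\F^m$ agree in their first $k$ coordinates if and only if their images under $\pi$ do.
\end{proposition}

\subsection{Proof of Proposition \ref{pr:fibres}}

Let $\tau_{ij}$ be the exchange of $x_i$ and $x_j$. The main step shows that if this exchange is not a symmetry, then no symmetry at all can turn the direction $e_i$ into the direction $e_j$.

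\begin{lemma}\label{lem:sep}
Let $I$ be decreasing and let $i<j$ satisfy $\tau_{ij}I\ne I$. Then no element of $\Perm(\CC(I))$ maps the pair $(0,e_i)$ to the pair $(0,e_j)$.
\end{lemma}
\begin{IEEEproof}
Put $\tau=\tau_{ij}$ and $\Delta=I\setminus\tau I$, which is not empty. If $f\in\Delta$, then $\tau f\notin I$, so $\tau f\not\preceq f$. Hence $x_i\mid f$ and $x_j\nmid f$. Since $\tau I$ is weakly decreasing, every multiple of $f$ that lies in $I$ lies in $\Delta$.

Let $r$ be the largest degree of a monomial of $\Delta$. For $v\in\F^m$, let $N(v)$ be the number of codewords $c\in\CC(I)$ of weight $2^{m-r}$ with $c(0)=c(v)=1$. It suffices to prove that $N(e_i)<N(e_j)$. The subcode $\CC'=\CC(I\cap\tau I)$ is invariant under $\tau$, so its words contribute equally to the two counts.

Let $c\in\CC(I)\setminus\CC'$ have weight $2^{m-r}$. Among the monomials of $\Delta$ that occur in $c$, choose $f$ of largest degree. No proper multiple of $f$ occurs in $c$. Let $V$ be the span of the $e_l$ with $x_l\mid f$. On a coset of $V$, the values of $f$ sum to $1$, and the values of any monomial not divisible by $f$ sum to $0$. So $c$ has odd weight on each of the $2^{m-\deg f}\ge2^{m-r}$ cosets of $V$. It therefore has weight exactly $1$ on each of them. Since $0$ and $e_i$ both lie in $V$, the word $c$ does not contribute to $N(e_i)$.

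On the other hand, take $f\in\Delta$ of degree $r$. The word $\prod_{x_l\mid f}(1+x_l)$ lies in $\CC(I)\setminus\CC'$, has weight $2^{m-r}$, and equals $1$ at $0$ and at $e_j$. It contributes to $N(e_j)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{pr:fibres}]
We may assume that $k>0$. Some $I\in\Fc$ is not preserved by $\tau_{k-1,k}$. Let $n_l$ be the number of monomials of $I$ divisible by $x_l$. For $i<j$, the exchange $\tau_{ij}$ maps the monomials of $I$ that involve $x_j$ but not $x_i$ injectively to those that involve $x_i$ but not $x_j$. The ones it misses form $I\setminus\tau_{ij}I$. Hence $n_i-n_j=|I\setminus\tau_{ij}I|$. For $i<k\le j$ we get $n_i\ge n_{k-1}>n_k\ge n_j$, so $\tau_{ij}I\neq I$.

Let $v\ne v'$ be two points and let $i$ be the first index at which they differ. Replace the column of index $i$ of the identity matrix by $v+v'$. The resulting matrix $A$ is lower unitriangular, and $x\mapsto Ax+v$ maps $(0,e_i)$ to $(v,v')$. So each pair of distinct points is in the $G$-orbit of $(0,e_i)$, where $i$ is its first index of disagreement. By Lemma~\ref{lem:sep}, a pair with $i<k$ and a pair with $i\ge k$ are never in the same orbit.
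\end{IEEEproof}

\subsection{Proof of Theorem \ref{th:main}}

In this subsection $\{k,\dots,m-1\}$ is the last block and $s=m-k$. We call its variables $y_1,\dots,y_s$, put $y_J=\prod_{j\in J}y_j$, and write points as $(\xi,y)$. For $I\in\Fc$ and $0\le d\le s$, let
\[
I_d=\{f\in\M_k: fy_1\cdots y_d\in I\}.
\]
These sets are decreasing, and $I_0\supseteq I_1\supseteq\dots\supseteq I_s$. Since $I$ is symmetric in the $y_j$,
\begin{equation}\label{eq:slices}
\CC(I)=\Big\{\sum_Jc_J(\xi)\,y_J\ :\ c_J\in\CC(I_{|J|})\text{ for all }J\subseteq\{1,\dots,s\}\Big\}.
\end{equation}
We first express the data of the last block in terms of the sets $I_d$.

\begin{lemma}\label{lem:dict}
Let $g\in\M_k$. With each condition on the right required for all $I\in\Fc$, we have:
\begin{enumerate}
\item $g\in E_k$ if and only if $gI_d\subseteq I_{d-1}$ for $1\le d\le s$;
\item when $s\ge2$, $gy_1\in E_{k+1}$ if and only if $gI_d\subseteq I_d$ for $1\le d\le s-1$;
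\item when $s\ge3$, the block is free if and only if $I_1=\dots=I_{s-1}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Apply \eqref{eq:gate} with $h=fy_J$ and $f\in\M_k$, for the targets $y_1$, $y_2$ and $y_3$ respectively. In each case the hypothesis of \eqref{eq:gate} reads $f\in I_{|J|+1}$. This gives 1) at once. In 2), the sets $J$ with $1\notin J$ give the stated inclusions, and those with $1\in J$ give the weaker inclusions $gI_{d+1}\subseteq I_d$. In 3), the sets $J$ that meet $\{1,2\}$ give no condition, and the others give $I_d\subseteq I_{d+1}$ for $1\le d\le s-2$.
\end{IEEEproof}

The next lemma lets us pass from polynomials to their monomials.

\begin{lemma}\label{lem:cond}
Let $I',I''\subseteq\M_k$ be weakly decreasing, and let $P\in\Rg_k$ satisfy $P\,\CC(I')\subseteq\CC(I'')$. Then $gI'\subseteq I''$ for every monomial $g$ of $P$.
\end{lemma}
\begin{IEEEproof}
Let $f\in I'$. Choose a multiple $g'$ of $g$ that occurs in $P$ and has largest degree, and put $f'=f/\gcd(f,g')\in I'$. If a monomial $g''$ of $P$ satisfies $g''f'=g'f'$, then $g'\mid g''$, so $g''=g'$. Hence $g'f'$ occurs in $Pf'$, and $g'f'\in I''$. Finally $gf$ divides $g'f=g'f'$.
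\end{IEEEproof}

By Proposition~\ref{pr:fibres}, every $\pi\in G$ has the form $\pi(\xi,y)=(\bar\pi(\xi),\sigma_\xi(y))$, where $\bar\pi$ and the $\sigma_\xi$ are permutations. Shortening the codes gives information on both parts.

\begin{lemma}\label{lem:short}
Let $\pi\in G$. Then $\bar\pi\in\Perm(\CC(I_d))$ for all $I\in\Fc$ and all $d$. If the last block is affine, then every $\sigma_\xi$ is an affine map.
\end{lemma}
\begin{IEEEproof}
Fix $I\in\Fc$. Let $X\subseteq\F^k$ and $\xi\in X$. Take the words of $\CC(I)$ supported in $X\times\F^s$ and restrict them to $\{\xi\}\times\F^s$. Call the resulting code $\CC[X,\xi]$. A word as in \eqref{eq:slices} is supported in $X\times\F^s$ exactly when all the $c_J$ are supported in $X$. Therefore
\[
\CC[X,\xi]=\RM(\delta(X,\xi),s),
\]
where $\delta(X,\xi)$ is the largest $d$ such that some word of $\CC(I_d)$ is supported in $X$ and equals $1$ at $\xi$. We put $\delta(X,\xi)=-1$ if there is no such $d$.

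Since $\pi$ preserves $\CC(I)$, composition with $\sigma_\xi$ maps $\CC[\bar\pi(X),\bar\pi(\xi)]$ onto $\CC[X,\xi]$. Comparing dimensions, we obtain
\begin{equation}\label{eq:delta}
\delta(\bar\pi(X),\bar\pi(\xi))=\delta(X,\xi)\qquad\text{and}\qquad\sigma_\xi\in\Perm\big(\RM(\delta(X,\xi),s)\big).
\end{equation}
A set $X$ contains the support of a nonzero word of $\CC(I_d)$ if and only if $\delta(X,\xi)\ge d$ for some $\xi\in X$. So $\bar\pi$ permutes the minimal supports of $\CC(I_d)$. A binary word is determined by its support, and the words of minimal support span the code. This proves the first claim.

Suppose that the block is affine. If $s\le2$, every permutation of $\F^s$ is affine. If $s\ge3$, Lemma~\ref{lem:dict} gives $I\in\Fc$ and $1\le d\le s-2$ with $I_d\ne I_{d+1}$. Let $c$ be a word of least weight in $\CC(I_d)\setminus\CC(I_{d+1})$, and let $X$ be its support. Both codes are invariant under translations, so we may arrange that $X$ contains any prescribed point $\xi$. No nonzero $c'\in\CC(I_{d+1})$ is supported in $X$, since $c+c'$ would contradict the choice of $c$. Hence $\delta(X,\xi)=d$. By \eqref{eq:delta}, $\sigma_\xi$ preserves $\RM(d,s)$, and so it is affine.
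\end{IEEEproof}

It remains to find the subgroup $K=\{\pi\in G:\bar\pi=\mathrm{id}\}$.

\begin{lemma}\label{lem:kernel}
The group $K$ consists of the maps $(\xi,y)\mapsto(\xi,\sigma_\xi(y))$ with $(\sigma_\xi)$ as in Theorem~\ref{th:main} for the last block. It is generated by gates with targets in this block.
\end{lemma}
\begin{IEEEproof}
Suppose first that the block is free, and let $I\in\Fc$. For $f\in\M_k$ and $l<k$ we have $x_lfy_1\preceq fy_1y_2$, so $x_lI_2\subseteq I_1$. Since $I_1=I_2=\dots=I_{s-1}$, this common set is either empty or equal to $\M_k$. In the first case no monomial of $I$ involves $y_i$. In the second case $I$ contains every monomial not involving $y_i$. By \eqref{eq:gate}, every gate with target $y_i$ is in $G$, for each $i$.

Products of these gates include the maps $y_i\mapsto y_i+P$, where $P$ is the indicator function of one value of the other $m-1$ variables. These are the transpositions along the edges of the cubes $\{\xi\}\times\F^s$. They generate all families $(\sigma_\xi)$.

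Suppose now that the block is affine of depth $a$. The gates $y_i\mapsto y_i+g$ with $g\in E_k$ are in $G$, by symmetry of the block. They generate the maps
\[
S_b:(\xi,y)\mapsto(\xi,y+b(\xi)),\qquad b\in\CC(E_k)^s.
\]
Let $s\ge2$. By Lemma~\ref{lem:dict}, an index $l<k$ satisfies $l<a$ exactly when $x_lI_d\subseteq I_d$ for all $I\in\Fc$ and $1\le d\le s-1$. The same lemma then shows that the gates $y_i\mapsto y_i+gy_j$ with $g\in\M_a$ and $j\ne i$ are in $G$. Their products include $y_i\mapsto y_i+Py_j$, where $P$ is the indicator function of a point of $\F^a$. Elementary matrices generate $\GL(s,2)$, so these gates generate all the maps
\[
L_A:(\xi,y)\mapsto(\xi,A(x_0,\dots,x_{a-1})y).
\]

Conversely, let $\pi\in K$. By Lemma~\ref{lem:short}, $\pi(\xi,y)=(\xi,A(\xi)y+b(\xi))$ for some functions $A$ and $b$ on $\F^k$. We claim that $A$ does not depend on $x_l$ when $a\le l<k$. This is clear if $s=1$. Otherwise choose $I\in\Fc$ and $1\le d\le s-1$ with $x_lI_d\not\subseteq I_d$.

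Let $c\in\CC(I_d)$ and $|J|=|J'|=d$. The coefficient of $y_{J'}$ in $(c\,y_J)\circ\pi$ is $c\cdot\det A_{J,J'}$, because permanents and determinants agree over $\F$ (compare \cite[Lemma 1]{L21}). By \eqref{eq:slices} this coefficient lies in $\CC(I_d)$. By Lemma~\ref{lem:cond}, each monomial $g$ of $\det A_{J,J'}$ satisfies $gI_d\subseteq I_d$. Then $x_l\nmid g$, since $I_d$ is weakly decreasing and $x_lI_d\not\subseteq I_d$. So no $d\times d$ minor of $A$ depends on $x_l$.

The $d\times d$ minors of an invertible matrix determine the span of any $d$ of its rows. As $d\le s-1$, the line through a given row is the intersection of those spans that contain it. Over $\F$ this line determines the row. The claim follows.

Hence $L_A\in G$, and so $S_b=\pi\circ L_A^{-1}\in G$. Let $I\in\Fc$, $1\le d\le s$ and $c\in\CC(I_d)$, and let $J$ be a set of size $d$ containing $i$. The coefficient of $y_{J\setminus\{i\}}$ in $(c\,y_J)\circ S_b$ is $cb_i$. Thus $b_i\,\CC(I_d)\subseteq\CC(I_{d-1})$. Lemmas~\ref{lem:cond} and~\ref{lem:dict} give $b_i\in\CC(E_k)$.
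\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:main}]
We use induction on the number of blocks, the case $m=0$ being trivial. Let $\Fc'=\{I_d:I\in\Fc,\ 0\le d\le s\}$, a family of decreasing subsets of $\M_k$. By \eqref{eq:slices}, a permutation $\psi$ of $\F^k$ lies in $G(\Fc')$ if and only if $\psi\times\mathrm{id}$ lies in $G$. In particular $\Fc'$ has the same sets $E_0,\dots,E_{k-1}$ as $\Fc$. Its blocks are those of $\Fc$ other than the last, with the same types and depths.

If $\pi\in G$, then $\bar\pi\in G(\Fc')$ by Lemma~\ref{lem:short}, so $\pi=(\bar\pi\times\mathrm{id})\circ\kappa$ with $\kappa\in K$. Therefore $G=K\rtimes G(\Fc')$. The description of the elements follows from Lemma~\ref{lem:kernel} and the induction hypothesis. So does the statement on generators, because a gate of $K$ is conjugate, under a permutation of the $y_j$, to a gate $T_{m-1,g}$ with $g\in E_{m-1}$.
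\end{IEEEproof}

\section{Structural Properties of the Permutation Group}

From now on $G=\Perm(\CC(I))$ for a single decreasing set $I$.

\subsection{Order}

Distinct choices in Theorem~\ref{th:main} give distinct permutations, so we can count them.

\begin{corollary}\label{cor:order}
With $k$, $s$ and $a$ denoting the first index, the size and the depth of a block,
\[
|G|=\prod_{\text{free blocks}}\big((2^s)!\big)^{2^k}\ \prod_{\text{affine blocks}}2^{s|E_k|}\,|\GL(s,2)|^{2^a}.
\]
\end{corollary}

\begin{example}
The polar code of length $16$ and dimension $8$ for the erasure channel of probability $1/2$ has $I=\{1,x_0,x_1,x_2,x_3,x_0x_1,x_0x_2,x_1x_2\}$. Its blocks are $\{0,1,2\}$, which is free, and $\{3\}$, with $|E_3|=7$. So $|G|=8!\cdot2^7=5\,160\,960$, whereas the affine subgroup has order $21\,504$.

If $x_1x_2$ is replaced by $x_0x_3$, the blocks become $\{0\}$ and $\{1,2,3\}$. The second is affine of depth $1$, and $|G|=2\cdot2^6\cdot168^2=2\cdot1344^2$. This is as expected, since the code is now the direct sum of two copies of $\RM(1,3)$.
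\end{example}

\begin{corollary}\label{cor:size}
If all monomials of $E_{m-1}$ have degree at most $D$, then
\[
\log|G|\le\sum_{i=0}^{m-1}|E_i|+2^Dm^2+\log\big((2^{D+1})!\big).
\]
\end{corollary}
\begin{IEEEproof}
By Lemma~\ref{lem:E} the degree bound holds in every $E_i$. A free block has $E_{k+s-1}=\M_{k+s-1}$, so $k+s\le D+1$. The free blocks together thus contribute a factor of at most $(2^{D+1})!$. An affine block with $s\ge2$ has $x_0\cdots x_{a-1}x_k\in E_{k+1}$, so $a\le D$ for every affine block. Such a block contributes at most $|E_k|+\dots+|E_{k+s-1}|+2^Ds^2$ to $\log|G|$.
\end{IEEEproof}

\subsection{Affine Permutation Groups}

The affine maps listed in Theorem~\ref{th:main} are the block lower triangular ones, which recovers the theorem of \cite{L21}. A single test decides whether there are any others.

\begin{corollary}\label{cor:affine}
Let $m\ge3$. The group $G$ contains a non-affine permutation if and only if $x_0x_1h\in I$ for every $h\in\M_{m-1}$ with $x_{m-1}h\in I$.
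\end{corollary}
\begin{IEEEproof}
The condition says that $x_0x_1\in E_{m-1}$, and $T_{m-1,x_0x_1}$ is not affine. If the condition fails, Lemma~\ref{lem:E} shows that no $E_i$ contains a monomial of degree $2$ or more. All the generators in Theorem~\ref{th:main} are then affine.
\end{IEEEproof}

\begin{remark}
For weakly decreasing sets the group need not be generated by gates, even together with permutations of the variables. Let $m=5$, and let $I$ be the set of divisors of $x_0x_1x_2$ or of $x_0x_3x_4$. The code is the sum of the subalgebra generated by $x_0,x_1,x_2$ and the subalgebra generated by $x_0,x_3,x_4$. By \eqref{eq:gate}, a gate that preserves the code preserves each subalgebra. A permutation of the variables that preserves $I$ permutes the two subalgebras. However, the map that exchanges $(x_1,x_2)$ with $(x_3,x_4)$ only when $x_0=1$ preserves the code, and it sends $x_1$ to $(1+x_0)x_1+x_0x_3$, which lies in neither subalgebra.
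\end{remark}

\section{The Permutation Group of Polar Codes}

For a polar code, a gate with target $x_{m-1}$ improves the first transform and worsens some later ones. Comparisons of this kind were studied as partial orders in \cite{WS19,Y24}. We measure the benefit of the first transform as follows.

\begin{definition}
For a word $u$, let $\Gamma(u)=\ell(W^{+u})/\ell(W^{-u})$. The \emph{gain} of $W$ is $\gamma(W)=\inf_u\Gamma(u)$, the infimum being over all finite words, including the empty one.
\end{definition}

For $0<z<1$ put
\[
\rho(z)=\frac{\log z^2}{\log(2z-z^2)} .
\]
We have $\rho(z)>2$, with $\rho(z)\to2$ as $z\to0$ and $\rho(z)\sim2/(1-z)$ as $z\to1$. Moreover $\rho(z)>4$ if and only if $z(2-z)^2>1$, that is, $z>(3-\sqrt5)/2$. Similarly $\rho(z)<9/4$ if and only if $z(2-z)^9<1$, which holds for $z\le2^{-9}$.

\begin{proposition}\label{pr:gain}
We have $\rho(Z(W)^2)\le\gamma(W)\le\rho(Z(W))$. Equality holds on the left for binary symmetric channels and on the right for erasure channels.
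\end{proposition}
\begin{IEEEproof}
Let $\phi_+(z)=z^2$ and $\phi_-(z)=2z-z^2$, and let $\phi_u$ be their composition along the word $u$. These maps are increasing on $[0,1]$. As observed in \cite{Y24}, iterating \eqref{eq:Z} gives
\[
Z(U^u)\le\phi_u(Z(U))\qquad\text{and}\qquad Z(U^u)^2\ge\phi_u(Z(U)^2)
\]
for any symmetric channel $U$. We also have $\phi_u(z^r)\le\phi_u(z)^r$ for $r\ge1$, a special case of a classical inequality of reliability theory \cite{BP75}. Indeed, for $\phi_+$ it is an equality, and for $\phi_-$ it amounts to $z^r+(2-z)^r\ge2$, which holds by convexity. The inequality passes to compositions by monotonicity.

Put $z=Z(W)^2$ and $r=\rho(z)/2$, so that $z=\phi_-(z)^r$. Since $Z(W^+)=z$ and $Z(W^-)^2\ge\phi_-(z)$,
\[
Z(W^{+u})\le\phi_u(\phi_-(z)^r)\le\phi_u(\phi_-(z))^r\le Z(W^{-u})^{2r}.
\]
This is the lower bound. The empty word and \eqref{eq:Z} give the upper bound, and they give $\gamma\le\rho(Z(W)^2)$ for a binary symmetric channel. For an erasure channel of probability $z$ we have $Z(W^{+u})=\phi_u(\phi_-(z)^{\rho(z)})\le Z(W^{-u})^{\rho(z)}$, so $\gamma\ge\rho(z)$.
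\end{IEEEproof}

\begin{theorem}\label{th:polar}
Let $W$ be a binary-input memoryless symmetric channel with $0<Z(W)<1$. Let $\gamma=\gamma(W)$, and let $d\ge1$ be the integer such that $2^d<\gamma\le2^{d+1}$. Let $G_m$ be the permutation groups of polar codes of length $2^m$ for $W$ whose rates converge to a limit strictly between $0$ and the capacity. There are constants $c_1,c_2>0$, depending only on $W$, such that for all large $m$:
\begin{enumerate}
\item $c_1m^{\max(2,d)}\le\log|G_m|\le c_2m^{d+1}$;
\item if $\gamma<2^d+1/4$, then $\log|G_m|\le c_2m^{\max(2,d)}$;
\item $G_m$ consists of affine maps if $\gamma<9/4$, and it contains the non-affine gate $T_{m-1,x_0x_1}$ if $\gamma>4$.
\end{enumerate}
\end{theorem}

By Proposition~\ref{pr:gain}, $d=\log\frac1{1-Z(W)}+O(1)$ with an absolute constant. Long polar codes have an affine group when $Z(W)\le2^{-9}$, and a non-affine one when $Z(W)>(\sqrt5-1)/2$.

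\begin{example}
The erasure channel of probability $1/2$ has $\gamma\approx4.82$, and the binary symmetric channel of probability $0.11$ has $\gamma\approx4.06$. Both give non-affine groups. The erasure channel of probability $3/4$ has $\gamma\approx8.9$ and gives groups of order at least $2^{c_1m^3}$, while the whole affine group has order less than $2^{m(m+1)}$.
\end{example}

\subsection{Proof of Theorem \ref{th:polar}}

Put $t=\lfloor m/3\rfloor$. We begin with the estimate that produces gates.

\begin{lemma}\label{lem:in}
Let $I$ define a polar code whose threshold satisfies \eqref{eq:AT}. Let $g\in\M_t$ and $h\in\M_{m-1}$, with $x_{m-1}h\in I$. Write the word of $x_{m-1}h$ as ${-}uv$ with $|v|=t$, and put $\Lambda'=2^{p(v)}\ell(W^{-u})$. Then $\Lambda'\ge\Lambda$, and
\[
\ell(W^{gh})\ge(1-m2^{-m/15})\,2^{-\deg g}\,\Gamma(u)\,\Lambda'.
\]
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:ell}, $\Lambda'\ge\ell(W^{-uv})\ge\Lambda$. Hence $\ell(W^{+u})\ge\ell(W^{-u})\ge2^{-t}\Lambda\ge2^{m/15}$. The word of $gh$ is ${+}uv'$ with $p(v')\ge p(v)-\deg g$. By \eqref{eq:ell} again, $\ell(W^{gh})\ge2^{p(v')}(\ell(W^{+u})-m)$, and the claim follows.
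\end{IEEEproof}

To exclude gates, we steer a synthetic channel close to the threshold.

\begin{lemma}\label{lem:out}
Let $D\ge1$ be an integer with $\gamma(W)<2^D+1/4$, and let $m$ be large enough in terms of $W$ and $D$. If a polar code for $W$ has a threshold $\Lambda\in[2^{m/3},2^{2m/3}]$, then all monomials of $E_{m-1}$ have degree at most $D$.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:E} it suffices to show that $x_0\cdots x_D\notin E_{m-1}$. By \eqref{eq:gate} it suffices to find a word $w$ of length $m-D-2$ with
\begin{equation}\label{eq:w}
\ell\big(W^{{-}w{+}^{D+1}}\big)>\Lambda>\ell\big(W^{{+}w{-}^{D+1}}\big),
\end{equation}
where exponents on signs denote repetition.

Choose $u$ such that $\alpha=\ell(W^{-u})$ and $\beta=\ell(W^{+u})$ satisfy $\beta<(2^D+1/4)\alpha$. Note that $\beta\ge\alpha$. Fix a small $\eps\in(0,1/4)$ and then a large integer $r$, both independent of $m$. Let $j$ be the integer such that
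\[
\lambda=2^{-j}\Lambda\in\big((\tfrac12-\eps)\alpha,\ (1-2\eps)\alpha\big],
\]
and put $N=\lfloor2^r((1-\eps)\alpha-\lambda)\rfloor\ge0$. Take
\[
w=u\,{+}^r\,{-}^N\,{+}^{j-r-D-1}\,{-}^q,
\]
with $q$ chosen to give the required length. Since $j=\log\Lambda+O(1)$ and $N=O(1)$, all exponents lie between $0$ and $m$ when $m$ is large.

A plus sign doubles $\ell$, and a minus sign lowers it by at most $1$. As $2^r\alpha-N\ge2^r(\lambda+\eps\alpha)$, the left side of \eqref{eq:w} is at least $\Lambda+2^j\eps\alpha-2^{D+1}m$. This exceeds $\Lambda$ for large $m$.

For the right side, the value of $\ell$ during the run ${-}^N$ stays at least $2^r\beta-N\ge2^r\alpha/4$. By \eqref{eq:Z}, a minus sign applied to a channel $U$ lowers $\ell$ by at least $\frac12\log(2-Z(U)^2)$. If $r$ is large, each sign of the run therefore lowers $\ell$ by at least $\frac12-\eps$. So the right side of \eqref{eq:w} is at most $2^{j-D-1}\big(\beta-(\frac12-\eps)2^{-r}N\big)$. This is less than $\Lambda=2^j\lambda$ provided that
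\[
\beta<2^{D+1}\lambda+(\tfrac12-\eps)\big((1-\eps)\alpha-\lambda-2^{-r}\big).
\]
The last expression increases with $\lambda$. Its value at $\lambda=(\frac12-\eps)\alpha$ tends to $(2^D+1/4)\alpha>\beta$ as $\eps\to0$ and $r\to\infty$. So suitable $\eps$ and $r$ exist.
\end{IEEEproof}

The same lemma shows that only boundedly many of the sets $E_i$ contain nonlinear monomials. This gives the following bound.

\begin{lemma}\label{lem:upper}
Fix $W$ and $D\ge1$. For polar codes satisfying \eqref{eq:AT} in which $E_{m-1}$ has no monomial of degree greater than $D$, we have $\log|G|=O(m^{\max(2,D)})$.
\end{lemma}
\begin{IEEEproof}
Choose $j_0$ such that $U=W^{{+}^{j_0}}$ has $Z(U)\le2^{-9}$. Then $\gamma(U)<9/4$. The set $I\cap\M_{m-j_0}$ defines a polar code for $U$, in $m-j_0$ variables, with the same threshold $\Lambda$. By \eqref{eq:gate}, every $g\in E_{m-j_0-1}$ gives a gate that preserves this shorter code. Lemma~\ref{lem:out} with $D=1$ shows that $\deg g\le1$ when $m$ is large. By Lemma~\ref{lem:E} we get $\sum_i|E_i|\le m^2+j_0(m+1)^D$, and Corollary~\ref{cor:size} applies.
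\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th:polar}]
For large $m$ the thresholds satisfy \eqref{eq:AT}. Since $\Gamma(u)\ge\gamma>2^d$, Lemma~\ref{lem:in} gives $\ell(W^{gh})>\Lambda$ whenever $\deg g\le d$ and $m$ is large. So $E_{m-1}$ contains every monomial of $\M_t$ of degree at most $d$. The maps $T_{m-1,P}$ with $P\in\CC(E_{m-1})$ are distinct, so $\log|G_m|\ge\binom td$. Together with $\LTA\subseteq G_m$, this proves the lower bound in 1). If $\gamma>4$, then $d\ge2$ and $x_0x_1\in E_{m-1}$.

Lemma~\ref{lem:out} always applies with $D=d+1$, and it applies with $D=d$ when $\gamma<2^d+1/4$. Lemma~\ref{lem:upper} then gives the upper bounds in 1) and 2). If $\gamma<9/4$, Lemma~\ref{lem:out} applies with $D=1$, and $G_m$ is affine by Corollary~\ref{cor:affine}.
\end{IEEEproof}

\subsection{Both exponents occur}

One might hope that $\log|G_m|=\Theta(m^{e})$ with an exponent $e$ determined by the channel and the limiting rate. This is false.

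\begin{proposition}\label{pr:sharp}
For every $d\ge2$ there is an erasure channel with $2^d<\gamma<2^{d+1}$ and the following property. For every $R$ strictly between $0$ and the capacity, there are two sequences of polar codes with rates tending to $R$, one with $\log|G_m|=\Theta(m^d)$ and one with $\log|G_m|=\Theta(m^{d+1})$.
\end{proposition}
\begin{IEEEproof}
\emph{Choice of the channel.} For an erasure channel $U$ we have $\ell(U^-)=\theta(\ell(U))\,\ell(U)$, where
\[
\theta(L)=1-\frac{\log(2-2^{-L})}{L}\in(0,1).
\]
The numerator is strictly concave and vanishes at $0$, so $\theta$ is strictly increasing. Moreover $\theta(L)\sim L\ln2$ as $L\to0$, and $1-\theta(L)\sim1/L$ as $L\to\infty$.

Put $\omega(L)=\theta(2L)/\theta(L)>1$. Since $\omega(L)\to2$ as $L\to0$, the set where $\omega\le3/2$ is bounded away from $0$. The function $\log\omega(L)/\log(1/\theta(L))$ is positive and continuous, and it tends to $1/2$ at infinity. So there is an absolute constant $c>0$ such that $\omega(L)\le3/2$ implies $\omega(L)\ge\theta(L)^{-c}$.

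Let $W$ be an erasure channel. Put $\alpha_0=\ell(W^-)$, so that $\ell(W^+)=\gamma\alpha_0$, and put $\alpha(u)=2^{-p(u)}\ell(W^{-u})\le\alpha_0$. Appending a plus sign to $u$ changes neither $\alpha(u)$ nor $\Gamma(u)$. Appending a minus sign multiplies $\alpha(u)$ by $\theta(L)$, where $L=\ell(W^{-u})$. It multiplies $\Gamma(u)$ by $\theta(\Gamma(u)L)/\theta(L)\ge\omega(L)$. If $\Gamma(u)\le\frac32\gamma$, all the factors $\omega(L)$ met along $u$ are at most $3/2$, and therefore $\Gamma(u)/\gamma\ge(\alpha_0/\alpha(u))^c$. Hence there is an absolute constant $\eta\in(0,0.1]$ such that
\begin{equation}\label{eq:phase}
\Gamma(u)\le(1+\eta)^2\gamma\quad\Longrightarrow\quad\alpha(u)\ge0.9\,\alpha_0 .
\end{equation}
By continuity of $\rho$, we can choose $W$ with $\gamma=2^{d+1}/(1+\eta)$.

\emph{Choice of the codes.} Let $\Lambda_0$ be a threshold of a polar code of dimension $\lfloor R2^m\rfloor$. Given a constant $\lambda>0$, choose the integer $j$ with $\Lambda_0\le\Lambda=2^j\lambda<2\Lambda_0$, and put $I=\{f:\ell(W^f)\ge\Lambda\}$. The two generating sets differ only in monomials with $\ell(W^f)\in[\Lambda_0,2\Lambda_0]$.

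Write the word of such a monomial as $uv$ with $|v|=t$. Then $\ell(W^u)\ge2^{m/15}$, so $\ell(W^{uv})=(1-o(1))2^{p(v)}\ell(W^u)$ by \eqref{eq:ell}. For a given $u$ this leaves at most two values of $p(v)$. These monomials thus form a proportion $O(m^{-1/2})$ of $\M_m$. So the rate of $\CC(I)$ tends to $R$, and \eqref{eq:AT} and Theorem~\ref{th:polar} apply.

\emph{First sequence.} Take $\lambda=\alpha_0/(1+\eta/2)$, and let $w={+}^{j-d-1}{-}^q$ have length $m-d-2$. For large $m$,
\[
\ell\big(W^{{-}w{+}^{d+1}}\big)\ge2^j\alpha_0-2^{d+1}m>\Lambda>\frac{2^j\alpha_0}{1+\eta}\ge\ell\big(W^{{+}w{-}^{d+1}}\big).
\]
This is \eqref{eq:w} with $D=d$. So $E_{m-1}$ has no monomial of degree greater than $d$, and Lemma~\ref{lem:upper} gives $\log|G_m|=O(m^d)$. The matching lower bound is in Theorem~\ref{th:polar}.

\emph{Second sequence.} Take $\lambda=\frac23\alpha_0$, and apply Lemma~\ref{lem:in} with $\deg g=d+1$. If $\Gamma(u)>(1+\eta)^2\gamma=(1+\eta)2^{d+1}$, the lemma gives $\ell(W^{gh})>\Lambda$ for large $m$. Otherwise \eqref{eq:phase} applies. We have $\Lambda'=2^{p(uv)}\alpha(u)$, and the inequalities $2^{p(uv)}\alpha_0\ge\Lambda'\ge\frac23\,2^j\alpha_0$ force $p(uv)\ge j$. Hence $\Lambda'\ge0.9\cdot2^j\alpha_0=1.35\,\Lambda$, and the lemma gives
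\[
\ell(W^{gh})\ge(1-o(1))\frac{1.35}{1+\eta}\,\Lambda>\Lambda .
\]
In both cases $gh\in I$. So $E_{m-1}$ contains all the monomials of $\M_t$ of degree $d+1$, and $\log|G_m|\ge\binom t{d+1}$. The matching upper bound is in Theorem~\ref{th:polar}.
\end{IEEEproof}

\begin{remark}
Theorem~\ref{th:polar} does not say whether long polar codes have an affine group when $9/4\le\gamma\le4$. Corollary~\ref{cor:affine} decides this for each individual code.
\end{remark}

\end{document}
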